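# LOOKING AT A QUANTUM STATE THROUGH GAUSSIAN NOISE

Claude

*Autonomous unpublished manuscript*

Consider an unknown quantum state $\rho$ in dimension $d$, of which we hold about $n$ copies that may be measured jointly. We wish to decide to which of two given sets $\rho$ belongs, or to estimate a real-valued function of $\rho$. How many copies does this take?

We show that the question reduces to a classical one, in which the matrix $\rho$ is observed in Gaussian white noise. Suppose that the states under consideration have their eigenvalues in $[a,b]$. With a Poisson number of copies, the minimax squared error for any bounded functional lies between its Gaussian values at the noise variances $a/n$ and $b/n$. There is no remainder term, and no relation between $n$ and $d$ is needed. The copy complexity of every testing problem is thereby determined up to a factor of order $b/a$, and sharp thresholds carry over when $b/a\to1$. For a simple null hypothesis, we deduce that the quantum Ingster–Suslina lower bound, optimized over priors, is attained up to such a factor against any set of alternatives.

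We also compare states to an arbitrary full-rank state, in which case the noise becomes quantum and the second moment bound can fail to be sharp. The proofs rest on the Schur product theorem.

*Key words and phrases.* Quantum property testing, copy complexity, minimax detection, local asymptotic normality, second moment method, unbiased estimation.

## 1. Introduction

The subject of this paper is the number of copies of a quantum state needed to answer a single question about it. A state is a positive semidefinite $d\times d$ matrix $\rho$ with unit trace. It cannot be read directly. One applies a measurement to several copies and sees a random outcome, and measuring one observable generally destroys the information about those that do not commute with it.

Imagine, for instance, that $\rho$ is either the maximally mixed state $I/d$ or a small perturbation of it along a few observables taken from a very long list. If the observables commute, we measure them all at once and face a familiar problem of sparse detection. If they do not, is the problem any harder? More generally, can the difficulty of a quantum testing problem be read off the Euclidean geometry of its hypotheses? We answer these questions by comparing two models. Let $\mathcal H$ be the real space of Hermitian $d\times d$ matrices, with inner product $\operatorname{tr}(AB)$.

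- *The quantum model.* With $k$ copies, we choose a positive operator-valued measure $M_k$ on $(\mathbb C^d)^{\otimes k}$ and observe an outcome with law $\operatorname{tr}(\rho^{\otimes k}M_k(\cdot))$. In the model with *rate* $n>0$, the number of copies is an observed Poisson variable $K$ with mean $n$, and we choose a measurement for each of its values.

- *The Gaussian model.* At *variance* $v$, we observe the matrix
$$Y=\rho+\sqrt v\,W,$$
where $W$ is a standard Gaussian vector in $\mathcal H$. That is, $\operatorname{tr}(WB)\sim N(0,\operatorname{tr}B^2)$ for each $B\in\mathcal H$.

The second model is entirely classical: all the entries of $\rho$ are seen at the same time, and there is no measurement to choose.

### 1.1. Motivation

Copy complexities are usually found one problem at a time; see the survey [15]. O'Donnell and Wright [18] showed that distinguishing $I/d$ from the states at trace distance $\varepsilon$ from it takes on the order of $d/\varepsilon^2$ copies. Bădescu, O'Donnell and Wright [1] extended the upper bound to any null state. These arguments use unitarily invariant statistics and the representation theory that comes with them. Such tools are of less help when the hypotheses refer to a basis, a tensor product structure or a list of observables.

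There are two general tools, and each leaves a question open. The first is quantum local asymptotic normality [12], by which $n$ copies behave like a Gaussian experiment when $d$ is fixed and $n\to\infty$. Property testing, however, takes place mostly at $n\ll d^2$, where there are fewer copies than parameters. Does a Gaussian approximation survive there?

The second is the second moment method of Ingster and Suslina [11], which O'Donnell and Wadhwa [17] adapted to joint measurements. It gives a lower bound for every prior on the alternatives. Is the best of these bounds always attained by a test?

### 1.2. A first look at the results

We write $A\preceq B$ when $B-A$ is positive semidefinite. Let $S$ be any set of states, and let $0\le a\le b$ be such that

$$aI\preceq\rho\preceq bI\qquad\text{for all }\rho\in S.\tag{1.1}$$

#### 1.2.1. Estimation

For a bounded function $f:S\to\mathbb R$, the minimax squared error is
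$$R=\inf_T\,\sup_{\rho\in S}\mathbf E_\rho(T-f(\rho))^2 .$$
We denote it by $R_Q(n)$ in the quantum model with rate $n$, where $T$ is the outcome of a measurement. We denote it by $R_G(v)$ in the Gaussian model at variance $v$, and set $R_G(0)=0$.

**THEOREM 1.1.** *Assume* (1.1). *For every bounded $f$ and every $n>0$,*
$$R_G(a/n)\le R_Q(n)\le R_G(b/n).$$

No convexity, symmetry or smoothness is assumed, and the dimension does not appear. The upper bound applies to all states with $b=1$. The two sides are close for *balanced* states, meaning that $b/a$ is bounded. The hard instances in [18], for example, are balanced.

#### 1.2.2. Testing

Now let $S$ be the union of two disjoint nonempty sets $S_0$ and $S_1$. The risk of a possibly randomized test $T\in\{0,1\}$ is
$$\sup_{\rho\in S_0}\mathbf P_\rho(T=1)+\sup_{\rho\in S_1}\mathbf P_\rho(T=0).$$
We write $\gamma_Q(n)$ and $\gamma_G(v)$ for its infimum in the two models.

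The *copy complexity* $k^*$ is the smallest fixed number of copies with which some test has risk at most $1/2$. Its Gaussian counterpart $m^*$ is the infimum of those $m$ for which some test at variance $1/m$ has risk at most $1/2$. Either quantity may be infinite, and we use the convention $0\cdot\infty=0$.

**THEOREM 1.2.** *Assume* (1.1).

(i) *We have $am^*/64\le k^*\le160\,bm^*$.*

(ii) *Fix $\delta\in(0,1)$, and consider a sequence of problems along which $n\to\infty$ while $d,S_0,S_1,a,b$ vary arbitrarily. If $\gamma_G(b/n)\to0$, then the minimax risk with $\lceil(1+\delta)n\rceil$ copies tends to $0$. If $a>0$ and $\gamma_G(a/n)\to1$, then the minimax risk with $\lfloor(1-\delta)n\rfloor$ copies tends to $1$.*

Both hypotheses may be composite. For balanced states, then, noncommutativity costs at most a constant factor. In particular, two balanced problems related by an isometry of $\mathcal H$ have comparable copy complexities, even if the isometry is not a physical operation. Partial transposition is an example.

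#### 1.2.3. A formula for a simple null

Suppose that $S_0=\{\sigma\}$. For a finitely supported prior $\pi$ on $S_1$, let $\rho,\rho'$ be independent draws from $\pi$, and put

$$t^*=\sup\Big\{t\ge0:\ \inf_\pi\mathbf E\exp\big(t\operatorname{tr}[(\rho-\sigma)(\rho'-\sigma)]\big)\le\tfrac32\Big\}.\tag{1.2}$$

**THEOREM 1.3.** *Suppose that $\sigma\succeq aI$ with $a>0$, and that $\rho\preceq bI$ for all $\rho\in S_1\cup\{\sigma\}$. Then, for an absolute constant $C$,*
$$a\,t^*\le k^*\le C\,b\,t^*.$$

The lower bound is the second moment bound, and the content of the theorem is its converse. If no prior keeps the overlap of two independent alternatives small, then one measurement detects all the alternatives.

The alternatives may be singular here. A gap of order $b/a$ is unavoidable. Indeed, take $\sigma=I/d$ and let the only alternative be a normalized projection of rank $d/\kappa$. Then $b/a=\kappa$ and $at^*=\log(3/2)/(\kappa-1)$, whereas $k^*\ge1$.

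### 1.3. Contributions and related work

The closest predecessor of Theorem 1.1 is the work of Kahn and Guţă [12]. They construct channels which approximately convert copies of a state into a Gaussian experiment and back, in fixed dimension and over shrinking neighborhoods. Butucea, Guţă and Nussbaum [6] obtain a local result of this type for pure states in infinite dimension. In classical statistics, density estimation is asymptotically equivalent to Gaussian white noise under smoothness assumptions [16], and the equivalence fails without them [4].

These results cover all bounded loss functions. We ask for less, namely tests and real-valued estimates, and we construct no channel. In return, the comparison is uniform in the dimension and holds at every sample size. To our knowledge, neither a comparison of this generality for quantum states nor a general converse to the quantum Ingster–Suslina bound has been published. The results of [17] nearly match that bound for alternatives defined by trace distance. In a classical setting, Kunisky [13] proves a related universality for the performance of tests of low coordinate degree.

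Several ingredients are borrowed. The identities in Lemma 2.2 express the familiar fact that Gaussian and Poisson fields, including noncommutative ones, are carried by a Fock space [10]. Passing from a measurement to a permutation-invariant observable is a step used in [1]. What we add is the observation that, in these coordinates, the order between two states induces an order between the variances of all unbiased estimates.

### 1.4. Organization of the paper

Section 2 proves Theorem 1.1, and Section 3 derives Theorem 1.2 from it. The second moment bound is the subject of Section 4. Section 5 replaces the identity in (1.1) by an arbitrary full-rank state. Two examples are worked out in Section 6, and Section 7 lists what remains open.

## 2. Comparing the two models

We first study a class of functionals which have explicit unbiased estimates in both models. We then show that these estimates approximate all others.

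### 2.1. Unbiased estimates

Write $P\circ Q$ for the entrywise product of two matrices, $P^{\circ j}$ for the entrywise power and $\exp^\circ P$ for the entrywise exponential.

**LEMMA 2.1.** *If $P,Q$ are Hermitian and $0\preceq P\preceq Q$, then $0\preceq P^{\circ j}\preceq Q^{\circ j}$ for all $j\ge0$. In particular, $\exp^\circ P\preceq\exp^\circ Q$.*

PROOF. By the Schur product theorem, entrywise products of positive semidefinite matrices are positive semidefinite. The claim follows by induction from
$$Q^{\circ(j+1)}-P^{\circ(j+1)}=(Q-P)\circ Q^{\circ j}+P\circ(Q^{\circ j}-P^{\circ j}).\qquad\square$$

Given $B_1,\dots,B_r\in\mathcal H$ and $X\in\mathcal H$, let $\Gamma(X)$ be the $r\times r$ matrix with entries $\operatorname{tr}(XB_jB_l)$. It is Hermitian, though not real in general. For $z\in\mathbb C^r$ and $Z=\sum_lz_lB_l$, we have $z^*\Gamma(X)z=\operatorname{tr}(XZ^*Z)$. Hence

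$$0\preceq X\preceq X'\quad\Longrightarrow\quad0\preceq\Gamma(X)\preceq\Gamma(X').\tag{2.1}$$

By a *trigonometric polynomial* we mean a function
$$g(\rho)=\sum_{j=1}^rc_je^{i\operatorname{tr}(\rho B_j)},\qquad c_j\in\mathbb C,\ B_j\in\mathcal H,$$
whose list of pairs $(c_j,B_j)$ is invariant under $(c,B)\mapsto(\bar c,-B)$. To such a $g$ we attach

$$\phi_g(Y)=\sum_jc_je^{i\operatorname{tr}(YB_j)+v\operatorname{tr}(B_j^2)/2},\qquad A_{g,k}=\sum_jc_j\Big(I+\frac{iB_j}n\Big)^{\otimes k}.\tag{2.2}$$

The symmetry of the list makes $\phi_g$ real and $A_{g,k}$ Hermitian. In the quantum model with rate $n$, let $T_g$ be the outcome of measuring the observable $A_{g,K}$. That is, we measure in an eigenbasis of $A_{g,K}$ and report the eigenvalue.

**LEMMA 2.2.** *Both $\phi_g(Y)$ and $T_g$ have mean $g(\rho)$. With $u_j=c_je^{i\operatorname{tr}(\rho B_j)}$,*

$$\mathbf E_\rho\phi_g(Y)^2=u^*\exp^\circ\!\big(\Gamma(vI)\big)u,\qquad\mathbf E_\rho T_g^2=u^*\exp^\circ\!\big(\Gamma(\rho/n)\big)u.\tag{2.3}$$

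PROOF. In the Gaussian model,
$$\mathbf E_\rho e^{i\operatorname{tr}(YB)}=e^{i\operatorname{tr}(\rho B)-v\operatorname{tr}(B^2)/2}.$$
Taking $B=B_j$ gives the mean. Expanding $|\phi_g|^2$ and taking $B=B_l-B_j$ gives the second moment.

Given $K=k$, the first two moments of $T_g$ are $\operatorname{tr}(\rho^{\otimes k}A_{g,k})$ and $\operatorname{tr}(\rho^{\otimes k}A_{g,k}^*A_{g,k})$. Also, $\mathbf Ez^K=e^{n(z-1)}$ for all complex $z$. The mean follows on taking $z=1+i\operatorname{tr}(\rho B_j)/n$. For the second moment, take
$$z=\operatorname{tr}\Big[\rho\Big(I-\frac{iB_j}n\Big)\Big(I+\frac{iB_l}n\Big)\Big]=1+\frac{i\operatorname{tr}[\rho(B_l-B_j)]}n+\frac{\operatorname{tr}(\rho B_jB_l)}{n^2},$$
multiply by $\bar c_jc_l$ and sum over $j,l$. $\square$

The two estimates have the same bias, and Lemma 2.1 and (2.1) order their second moments. Therefore, for every trigonometric polynomial $g$,

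$$\mathbf E_\rho(T_g-f(\rho))^2\le\mathbf E_\rho(\phi_g(Y)-f(\rho))^2\qquad\text{if }\rho\preceq nvI,\tag{2.4}$$

$$\mathbf E_\rho(T_g-f(\rho))^2\ge\mathbf E_\rho(\phi_g(Y)-f(\rho))^2\qquad\text{if }\rho\succeq nvI.\tag{2.5}$$

### 2.2. Proof of Theorem 1.1: upper bound

Set $v=b/n$, and let $\phi(Y)$ be any estimate in the Gaussian model. Averaging out any auxiliary randomness, and clipping to an interval containing the range of $f$, can only reduce the squared error. We may thus assume that $\phi$ is a bounded measurable function.

Let $\nu$ be the law of $\sqrt{2v}\,W$. Since $\operatorname{tr}\rho^2\le1$, the density of $Y$ with respect to $\nu$ obeys
$$2^{d^2/2}\exp\Big(\frac{\operatorname{tr}y^2}{4v}-\frac{\operatorname{tr}(y-\rho)^2}{2v}\Big)\le2^{d^2/2}e^{1/(2v)}$$
for all $y\in\mathcal H$ and all states $\rho$.

By uniqueness of the Fourier transform, the functions $y\mapsto e^{i\operatorname{tr}(yB)}$ span a dense subspace of $L^2(\nu)$. The real part of any function in this subspace is of the form $\phi_g$. Hence, for each $\eta>0$, there is a $g$ with
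$$\sup_\rho\mathbf E_\rho(\phi_g(Y)-\phi(Y))^2\le\eta^2 .$$
The size of the density bound affects only the choice of $g$. By (2.4) and the triangle inequality, every $\rho\in S$ satisfies
$$\big[\mathbf E_\rho(T_g-f(\rho))^2\big]^{1/2}\le\big[\mathbf E_\rho(\phi(Y)-f(\rho))^2\big]^{1/2}+\eta .$$
Since $\eta$ and $\phi$ are arbitrary, $R_Q(n)\le R_G(b/n)$.

### 2.3. Proof of Theorem 1.1: lower bound

We may assume that $a>0$, and we set $v=a/n$. Let $T$ be the outcome of measurements $(M_k)$. After clipping, $|T|\le L$ for some $L$. Permuting the copies at random before measuring does not change the law of $T$, so we may also assume that each $M_k$ is permutation invariant.

*Reduction to an observable.* Put $A_k=\int t\,M_k(dt)$. This operator is Hermitian and permutation invariant, with norm at most $L$. Moreover,
$$\int t^2M_k(dt)-A_k^2=\int(t-A_k)M_k(dt)(t-A_k)\succeq0 .$$
For a sequence of operators $D=(D_k)$, define the seminorm
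$$\|D\|_\rho^2=\mathbf E\operatorname{tr}(\rho^{\otimes K}D_K^*D_K).$$
The previous inequality gives

$$\|A-f(\rho)I\|_\rho^2\le\mathbf E_\rho(T-f(\rho))^2 .\tag{2.6}$$

*Approximation.* Let $\mathcal K$ be the complex Hilbert space of sequences $D$ of permutation-invariant operators with
$$\|D\|^2=\sum_{k\ge0}\frac{n^k}{k!}\operatorname{tr}(D_k^*D_k)<\infty .$$
We have $A\in\mathcal K$ because $\operatorname{tr}A_k^2\le L^2d^k$. Also, $\|D\|_\rho\le\|D\|$ for every state, because $\rho^{\otimes k}\preceq I$.

We claim that the sequences $((I+iB/n)^{\otimes k})_{k\ge0}$, $B\in\mathcal H$, span a dense subspace of $\mathcal K$. Suppose that $D$ is orthogonal to all of them, and for a complex $d\times d$ matrix $Z$ put
$$h(Z)=\sum_{k\ge0}\frac{n^k}{k!}\operatorname{tr}(D_k^*Z^{\otimes k}).$$
By the Cauchy–Schwarz inequality, the series converges locally uniformly, so $h$ is entire. In coordinates given by a basis of $\mathcal H$, the entire function $Z\mapsto h(I+iZ/n)$ vanishes at all real points. Thus $h=0$, and each homogeneous term $\operatorname{tr}(D_k^*Z^{\otimes k})$ vanishes identically. By polarization, the operators $Z^{\otimes k}$ span all permutation-invariant operators. Hence $D=0$, which proves the claim.

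Taking adjoints preserves the norm of $\mathcal K$, so the Hermitian part of an approximation to $A$ is at least as good an approximation. For each $\eta>0$, there is therefore a trigonometric polynomial $g$ with $\|A_g-A\|\le\eta$. By (2.5) and (2.6), every $\rho\in S$ satisfies
$$\big[\mathbf E_\rho(\phi_g(Y)-f(\rho))^2\big]^{1/2}\le\|A_g-f(\rho)I\|_\rho\le\big[\mathbf E_\rho(T-f(\rho))^2\big]^{1/2}+\eta .$$
It follows that $R_G(a/n)\le R_Q(n)$, and Theorem 1.1 is proved. $\square$

## 3. From estimation to testing

In this section, $f$ is the indicator of $S_1$.

**LEMMA 3.1.** *In either model, the minimax squared error $R$ and the minimax testing risk $\gamma$ obey*
$$\frac{\gamma^2}4\le R\le\min\Big\{\gamma,\ \frac14-\frac{(1-\gamma)^2}{16}\Big\}.$$

PROOF. Given an estimate, clip it to $[0,1]$ and use it as the probability of rejecting. Each error probability is at most the square root of the worst squared error. Hence $\gamma\le2\sqrt R$. A test is itself an estimate, whose squared error is its probability of error. Hence $R\le\gamma$.

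The constant estimate $1/2$ gives the remaining bound when $\gamma=1$. Otherwise, let $T$ be a test with risk $1-\eta<1$ and largest Type I error $\alpha$. Put $U=T-\alpha-\eta/2$, so that $|U|\le1$. The mean of $U$ is at most $-\eta/2$ on $S_0$ and at least $\eta/2$ on $S_1$. The estimate $1/2+\eta U/4$ thus has squared error at most $1/4-\eta^2/8+\eta^2/16$. Now let $\eta$ approach $1-\gamma$. $\square$

We also use the following standard fact. Given a test with risk at most $1/2$ and largest Type I error $\alpha$, run it independently $32$ times and reject if the proportion of rejections exceeds $\alpha+1/4$. By Hoeffding's inequality, both error probabilities are then at most $e^{-4}$.

### 3.1. Proof of Theorem 1.2: constant factors

Suppose that a Gaussian test at variance $1/m$ has risk at most $1/2$. The average of $32$ independent observations is sufficient for them, so $R_G(1/(32m))\le e^{-4}$. With $n=32bm$, Theorem 1.1 and Lemma 3.1 give
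$$\gamma_Q(n)\le2e^{-2}<0.28 .$$
With $\lfloor5n\rfloor$ copies in hand, draw $K$ and run a test with risk below $0.28$, accepting the null if $K>5n$. This last event has probability at most $1/5$, so the resulting risk is below $1/2$. Thus $k^*\le160bm$.

Conversely, suppose that $a>0$ and $k^*<\infty$. Note that $k^*\ge1$, and set $n=64k^*$. The Chernoff bound gives $\mathbf P(K<32k^*)\le e^{-n/8}\le e^{-8}$. By repetition,
$$R_Q(n)\le e^{-4}+e^{-8}<1/50 .$$
Therefore $\gamma_G(a/n)\le2/\sqrt{50}<1/2$, and $m^*\le64k^*/a$. This proves (i).

### 3.2. Proof of Theorem 1.2: sharp thresholds

By Lemma 3.1, $\gamma\to0$ if and only if $R\to0$, and $\gamma\to1$ if and only if $R\to1/4$. Theorem 1.1 then gives
$$\gamma_G(b/n)\to0\ \Longrightarrow\ \gamma_Q(n)\to0,\qquad\gamma_G(a/n)\to1\ \Longrightarrow\ \gamma_Q(n)\to1 .$$
Now $\mathbf P(|K-n|>\delta n)\to0$. Up to an event of vanishing probability, a test with rate $n$ can be run on $\lceil(1+\delta)n\rceil$ copies, and a test on $\lfloor(1-\delta)n\rfloor$ copies can be run with rate $n$. This proves (ii). $\square$

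## 4. The second moment bound

### 4.1. Proof of Theorem 1.3: lower bound

We follow the quantum Ingster–Suslina argument of [17]. Consider a prior with weights $\pi_j$ on the states $\rho_j=\sigma+B_j$, and define $\Gamma$ from the matrices $B_j$ as in Section 2.1. The expectation in (1.2) equals $\pi^*\exp^\circ(\Gamma(tI))\pi$, which is nondecreasing in $t$ by Lemma 2.1. Hence, for any integer $k<at^*$, there is a prior with
$$\pi^*\exp^\circ\!\big(\Gamma(kI/a)\big)\pi<2 .$$

Put $\tau=\sigma^{\otimes k}$ and $D=\sum_j\pi_j\rho_j^{\otimes k}-\tau$. Writing $D=\tau^{1/2}\cdot\tau^{-1/2}D$ and applying the Cauchy–Schwarz inequality, we bound the trace norm by $\|D\|_1^2\le\operatorname{tr}(\tau^{-1}D^2)$. Since
$$\operatorname{tr}(\sigma^{-1}\rho_j\rho_l)=1+\operatorname{tr}(\sigma^{-1}B_jB_l)$$
and $\sigma^{-1}\preceq I/a$, Lemma 2.1 yields
$$1+\operatorname{tr}(\tau^{-1}D^2)=\sum_{s=0}^k\binom ks\pi^*\Gamma(\sigma^{-1})^{\circ s}\pi\le\pi^*\exp^\circ\!\big(\Gamma(kI/a)\big)\pi<2 .$$
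Every test on $k$ copies has risk at least $1-\|D\|_1/2>1/2$. Hence $k^*\ge at^*$.

### 4.2. Proof of Theorem 1.3: upper bound

By Theorem 1.2, it is enough to find a test in the Gaussian model. This is a purely classical step.

**LEMMA 4.1.** *Let $\Theta\subset\mathbb R^p$ be such that $\mathbf Ee^{\langle\theta,\theta'\rangle}\ge3/2$ for independent draws from any finitely supported prior on $\Theta$. Then there is a test of $N(0,I)$ against $\{N(144\,\theta,I):\theta\in\Theta\}$ with risk below $1/2$.*

PROOF. In the Hilbert direct sum of the spaces of symmetric tensors of orders $j\ge1$, put $\Phi(\theta)=(\theta^{\otimes j}/\sqrt{j!})_{j\ge1}$. Then
$$\langle\Phi(\theta),\Phi(\theta')\rangle=e^{\langle\theta,\theta'\rangle}-1 .$$
By assumption, every point in the closed convex hull of $\Phi(\Theta)$ has squared norm at least $1/2$. Normalizing the point of smallest norm gives a unit vector $F=(F_j)$ with $\langle F,\Phi(\theta)\rangle\ge2^{-1/2}$ on $\Theta$.

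Define the homogeneous polynomials $h_j(x)=\langle F_j,x^{\otimes j}\rangle/\sqrt{j!}$, and extend them to $\mathbb C^p$. Since $\sum_{j\ge1}3^{-j}<2^{-1/2}$,

$$\text{for each }\theta\in\Theta\text{ there is a }j\ge1\text{ with }h_j(\theta)\ge3^{-j}.\tag{4.1}$$

Given the observation $X$, draw an independent $Z'\sim N(0,I)$, and reject if
$$|h_j(X+iZ')|\ge3^j\quad\text{for some }j\ge1 .$$

Let $\zeta=Z+iZ'$, where $Z$ is the noise in $X$. Distinct monomials in $\zeta$ are orthogonal, and $\mathbf E|\zeta_1|^{2s}=2^ss!$. This gives Bargmann's identity $\mathbf E|h_j(\zeta)|^2=2^j\|F_j\|^2$; see [2]. The probability of Type I error is therefore at most
$$\sum_{j\ge1}(2/9)^j\|F_j\|^2\le2/9 .$$

Now fix $\theta\in\Theta$ and take $j$ as in (4.1). Let $\omega$ be independent of $\zeta$ and uniform on the unit circle. Since $\omega\zeta$ has the law of $\zeta$, the statistic $h_j(X+iZ')$ has the law of $q(\omega)=h_j(144\,\theta+\omega\zeta)$. Given $\zeta$, this is a polynomial in $\omega$ with $|q(0)|\ge48^j$, and we may write
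$$q(\omega)=q(0)\prod_l(1-w_l\omega)$$
with at most $j$ factors.

Write $\log_-x=\max(-\log x,0)$. We claim that
$$\mathbf E\log_-|1-w\omega|\le\log2\qquad\text{for all }w\in\mathbb C.$$
If $|w|\le1$, then $\log|1-w\omega|$ has mean zero by Jensen's formula and never exceeds $\log2$, which gives the claim. If $|w|>1$, then $|1-w\omega|\ge|1-\bar\omega/w|$, and the first case applies.

By Markov's inequality, $\sum_l\log_-|1-w_l\omega|\le4j\log2$ with probability at least $3/4$. On this event, $|q(\omega)|\ge48^j16^{-j}=3^j$. The risk of the test is thus at most $2/9+1/4<1/2$. $\square$

For $t>t^*$, the set $\Theta=\{\sqrt t(\rho-\sigma):\rho\in S_1\}$ satisfies the assumption of the lemma. With $m=144^2t$, apply the resulting test to $\sqrt m\,(Y-\sigma)$, where $Y$ is observed at variance $1/m$. This shows that $m^*\le144^2t^*$. The upper bound in Theorem 1.2 needs no lower bound on the eigenvalues, and it gives $k^*\le160\cdot144^2\,bt^*$. Theorem 1.3 follows. $\square$

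## 5. Extension to other reference states

So far we have compared states to multiples of the identity. Now fix a full-rank state $\sigma$ with eigenvalues $\lambda_1,\dots,\lambda_d$, which may be of very different sizes. We assume, for some $0<a\le b$, that

$$a\sigma\preceq\rho\preceq b\sigma\qquad\text{for all }\rho\in S.\tag{5.1}$$

### 5.1. The quantum Gaussian model

The appropriate model is of the kind that arises as the limit in [12]. In an eigenbasis of $\sigma$, we replace $Y$ by the following matrix, whose entries are partly random variables and partly operators.

- If $\lambda_j=\lambda_l$, then $Y_{jl}=\rho_{jl}+\sqrt{v\lambda_j}\,W_{jl}$ is observed classically.

- If $\lambda_j>\lambda_l$, then $Y_{lj}=Y_{jl}^*=\sqrt{v(\lambda_j-\lambda_l)}\,\mathbf a_{jl}$, where $\mathbf a_{jl}$ is the annihilation operator of an independent harmonic oscillator. This oscillator is in the thermal state with mean occupation number $\lambda_l/(\lambda_j-\lambda_l)$, displaced so that $Y_{lj}$ has mean $\rho_{lj}$.

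Write $\omega_\rho$ for the joint state, and let $R_\sigma(v)$ be the minimax squared error over all measurements of it.

**THEOREM 5.1.** *Assume* (5.1). *For every bounded $f$ and every $n>0$,*
$$R_\sigma(a/n)\le R_Q(n)\le R_\sigma(b/n).$$

PROOF. For $B\in\mathcal H$, let $Y(B)$ be the self-adjoint operator $\sum_{j,l}Y_{lj}B_{jl}$. The characteristic function of a displaced thermal state and the Weyl relations read
$$\omega_\rho(e^{iY(B)})=e^{i\operatorname{tr}(\rho B)-v\operatorname{tr}(\sigma B^2)/2},$$
$$e^{iY(B)}e^{iY(B')}=e^{-iv\operatorname{Im}\operatorname{tr}(\sigma BB')}e^{iY(B+B')}.$$
Replace $\phi_g$ in (2.2) by the bounded self-adjoint operator
$$\phi_g=\sum_jc_je^{v\operatorname{tr}(\sigma B_j^2)/2}e^{iY(B_j)}.$$
The two identities above give
$$\omega_\rho(\phi_g)=g(\rho),\qquad\omega_\rho(\phi_g^2)=u^*\exp^\circ\!\big(\Gamma(v\sigma)\big)u .$$
Hence (2.4) and (2.5) hold with $nv\sigma$ in place of $nvI$. The lower bound now follows exactly as in Section 2.3.

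For the upper bound, let $\mathcal M$ be the von Neumann algebra of the model. It consists of the bounded measurable functions of the classical entries, with values in the bounded operators on the oscillators. As in (2.6), a measurement with bounded outcome can be replaced by a bounded self-adjoint $A\in\mathcal M$ without increasing the squared error.

The operators $e^{iY(B)}$ span a $*$-algebra which generates $\mathcal M$, and the self-adjoint elements of this algebra are the $\phi_g$. By Kaplansky's density theorem ([19], Section II.4), $A$ is the strong limit of a norm-bounded net of such elements. Along this net, $\omega_\rho((A-\phi_g)^2)\to0$ for each $\rho$. The convergence is uniform, since $\rho\mapsto\omega_\rho$ is norm continuous on the compact set of states. We conclude as in Section 2.2. $\square$

The proofs of Lemma 3.1 and of Theorem 1.2(ii) apply without change to this model.

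### 5.2. Failure of the second moment bound

In contrast, Theorem 1.3 does not extend to (5.1) with a constant depending only on $a$ and $b$. This is so even for one qubit and one alternative. For $\varepsilon\le1/2$, let
$$\sigma=\begin{pmatrix}1-\varepsilon&0\\0&\varepsilon\end{pmatrix},\qquad\rho=\begin{pmatrix}1-\varepsilon&\sqrt\varepsilon/4\\\sqrt\varepsilon/4&\varepsilon\end{pmatrix},$$
so that $\sigma/2\preceq\rho\preceq3\sigma/2$. Take $k=\lfloor\varepsilon^{-3/4}\rfloor$ and let $\varepsilon\to0$. Both $\sigma^{\otimes k}$ and $\rho^{\otimes k}$ give probability $(1-\varepsilon)^k\to1$ to the vector $e_1^{\otimes k}$. Their trace distance therefore tends to zero.

Let $w$ be the normalized sum of the $k$ basis vectors containing exactly one factor $e_2$. Its probability under $\sigma^{\otimes k}$ is $\varepsilon(1-\varepsilon)^{k-1}$. Under $\rho^{\otimes k}$, it is larger by $(k-1)\varepsilon(1-\varepsilon)^{k-2}/16$. The measurement which projects on $w$ thus produces two laws at $\chi^2$-distance at least
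$$(k-1)^2\varepsilon(1-\varepsilon)^{k-3}/256\to\infty .$$
Any quantum $\chi^2$-distance that does not increase under measurement must diverge here, although no test can tell the states apart.

## 6. Two examples

### 6.1. Sparse detection among noncommuting observables

Let $d$ be a power of $2$, and let $P_1,\dots,P_p$ be distinct Pauli strings other than the identity, with any pattern of commutation. Fix $\beta\in(1/2,1)$ and put $s=\lfloor p^{1-\beta}\rfloor$. We test $I/d$ against the states
$$\frac1d\Big(I+\mu\sum_{j\in J}P_j\Big),\qquad|J|=s,$$
as $p\to\infty$, where $\mu>0$ and $\mu s\to0$. We may take $a$ and $b$ equal to $(1+o(1))/d$. In the Gaussian model, the statistics $\operatorname{tr}(YP_j)$ are sufficient and independent, with laws $N(\mu\mathbf 1_{j\in J},vd)$.

The detection boundary for this classical problem is known [8, 9, 11]. Suppose that $s$ out of $p$ unit-variance observations have mean $\sqrt{2r\log p}$. The minimax risk tends to $0$ if $r>r(\beta)$ and to $1$ if $r<r(\beta)$, where
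$$r(\beta)=\begin{cases}\beta-1/2,&\beta\le3/4,\\(1-\sqrt{1-\beta})^2,&\beta>3/4.\end{cases}$$
By Theorem 1.2(ii), the quantum problem has a sharp threshold at
$$(1+o(1))\,\frac{2r(\beta)\log p}{\mu^2}$$
copies. Even the leading constant is unaffected by noncommutativity.

### 6.2. Estimating coherence

Let $S$ be the set of states with real entries and eigenvalues in $[1/(2d),3/(2d)]$. Let $f(\rho)=\sum_{j\ne l}|\rho_{jl}|$ be the $\ell_1$-coherence [3].

**PROPOSITION 6.1.** *There is an absolute constant $C$ such that, for $d\ge C$ and $n\ge Cd^2\log d$,*
$$\frac{d^3}{Cn\log d}\le R_Q(n)\le\frac{Cd^3}{n\log d}.$$

PROOF. Put $p=d(d-1)/2$. In the Gaussian model, the $p$ variables $\operatorname{Re}Y_{jl}$, $j<l$, are independent with laws $N(\rho_{jl},v/2)$. Cai and Low [7] show that $\|\theta\|_1$ can be estimated from $N(\theta,I_p)$ with squared error $O(p^2/\log p)$, uniformly over $\theta\in\mathbb R^p$. Theorem 1.1 with $v=3/(2dn)$ gives the upper bound.

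For the lower bound, take $v=1/(2dn)$ and $\ell=2\lceil\log_2p\rceil$. By [7, 14], there are symmetric probability measures $\nu_0,\nu_1$ on $[-1,1]$ with the same first $\ell$ moments and with $\int|x|\,d(\nu_1-\nu_0)\ge c/\ell$, for an absolute constant $c>0$. Dilate them by $L=\sqrt{\ell/(4e)}$.

Expanding in Hermite polynomials, we see that their convolutions with $N(0,1)$ are at total variation distance at most
$$\frac12\Big(\sum_{j>\ell}\frac{4L^{2j}}{j!}\Big)^{1/2}\le2^{-\ell}\le p^{-2}.$$
Draw $\theta_1,\dots,\theta_p$ independently from either dilated measure. The two resulting laws of $\theta+N(0,I_p)$ are within $1/p$ in total variation. The two means of $\|\theta\|_1$ differ by at least $cpL/\ell$, while its standard deviation is at most $L\sqrt p$.

Form the symmetric matrix with diagonal entries $1/d$ and entries $\sqrt{v/2}\,\theta_j$ above the diagonal. With probability tending to $1$, its off-diagonal part has operator norm $O(L\sqrt{vd})$; see [20], Corollary 4.4.8. This is at most $1/(2d)$ when $n\ge Cd^2\log d$, and the matrix then belongs to $S$.

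An estimate with squared error at most a sufficiently small multiple of $v(pL/\ell)^2$ on $S$ would, by Chebyshev's inequality, distinguish the two priors with total error below $1/2$. This contradicts the total variation bound. Hence $R_G(v)$ is at least of order $vp^2/\log p$, and Theorem 1.1 gives the lower bound. $\square$

## 7. Discussion

We close with three directions in which our results are incomplete.

### 7.1. Unbalanced states

The two sides of Theorem 1.1 separate as $b/a$ grows, and the lower bound is empty for sets containing singular states. Theorem 5.1 covers any set of mutually comparable full-rank states, but it leads to a Gaussian problem which is still quantum. Section 5.2 shows that a second moment cannot describe this problem when the oscillators are nearly pure. We do not know what should replace (1.2) there.

### 7.2. Several functionals at once

The upper bound in Theorem 1.1 produces one observable for each functional, and these observables need not commute. The theorem therefore says nothing about estimating many functionals from the same copies, as in tomography. It would be interesting to know for which other loss functions a dimension-free comparison holds.

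### 7.3. Restricted measurements

Our measurements act jointly on all the copies. Some entanglement is necessary, since measuring the copies one at a time is polynomially less efficient for testing $I/d$ [5]. The measurements also come from an approximation argument, which gives no bound on the size of a circuit implementing them. We leave open when an efficient Gaussian test yields an efficient quantum one.
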